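\documentclass{amsart}

\usepackage{amsmath,amssymb,stmaryrd,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\can}{{\operatorname{can}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

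\title{Singular reduction of coisotropic A-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Xie and Yau reduce a $G$-invariant coisotropic A-brane on a Hamiltonian $G$-manifold $X$ to an A-brane on $X \sslash G$, provided that $G$ acts freely on the zero level and the moment section is neat. We extend their theorem to all strata of a singular quotient and to moment sections which are not neat. In rank $1$, the reduction is an A-brane along its dense smooth locus, with no further hypothesis, if $G$ is a torus or the brane has an invariant polarization. In higher rank, the same holds if the moment section is locally bounded by a multiple of its trace. In general, the failure of coisotropy is bounded by the number of positive roots of $G$, and failure occurs for every connected non-abelian $G$. For free actions and clean values, we also give a necessary and sufficient condition for a higher rank brane to reduce after a change of Hermitian metric.
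\end{abstract}

\maketitle

\section{Introduction}
Symplectic reduction \cite{MW, Mey} carries many invariant objects on a Hamiltonian manifold down to its quotient. When the action is not free, the quotient is still a union of symplectic strata, by the work of Sjamaar-Lerman \cite{SL}. The objects to be reduced here are the \emph{coisotropic A-branes} $\cB = (C, E, \nabla)$ of Kapustin-Orlov \cite{KO} (see also \cite{Gua, Her}). They are expected to enlarge the Fukaya category, and they underlie the approach of Gukov-Witten to quantization \cite{GW}. We work in the following setting.

\begin{assumption}
A compact Lie group $G$ acts on a symplectic manifold $(X, \omega)$ with an equivariant moment map $\mu: X \to \fg^*$. The group may be disconnected and the stabilizers are arbitrary.
\end{assumption}

Leung-Xie-Yau \cite{LXY} attach to a $G$-invariant A-brane $\cB$ a \emph{moment section} $\mu_\cB$ of $\fg^* \otimes \operatorname{End}(E)$. Its normalized trace $\nu: C \to \fg^* \otimes \CC$ cuts out a subset $C_\red := \nu^{-1}(0)/G$ of $X \sslash G := \mu^{-1}(0)/G$. Their main theorem \cite[Theorem 1.2]{LXY} states that $\cB$ descends to an A-brane $\cB_\red$ supported on $C_\red$ under three hypotheses:
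\begin{itemize}
\item[(F)] $G$ acts freely on $\mu^{-1}(0)$;
\item[(N1)] $0$ is a clean value of $\nu$, i.e. $\nu^{-1}(0)$ is a submanifold with tangent spaces $\ker d\nu$;
\item[(N2)] $\mu_\cB$ vanishes on $\nu^{-1}(0)$.
\end{itemize}
The moment section is called \emph{neat} if (N1) and (N2) hold. All three hypotheses are restrictive. Condition (F) fails for $X = T^*M$ unless $G$ acts freely on $M$. Condition (N1) fails when $\nu^{-1}(0)$ is singular or non-reduced. In higher rank, (N2) depends on the Hermitian metric of $E$. This paper studies brane reduction in their absence.

\subsection{Brane reduction without freeness or cleanness}
Let $(\Sigma, \omega_\red)$ be an orbit type stratum of $X \sslash G$. The \emph{smooth locus} of $C_\red \cap \Sigma$ consists of the points near which this set is a submanifold of $\Sigma$. For a submanifold $D \subset \Sigma$, we define its \emph{defect} by
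\begin{equation*}
\delta(D) := \tfrac{1}{4} \max_{y \in D} \rank \left( \omega_\red \vert_{(T_yD)^{\perp \omega_\red}} \right).
\end{equation*}
It vanishes exactly when $D$ is coisotropic. We call $\mu_\cB$ \emph{dominated} if each point of $\nu^{-1}(0)$ has a neighbourhood in $C$ on which $\lvert \mu_\cB \rvert \leq c \lvert \nu \rvert$ for some constant $c$. This is automatic in rank $1$, and it follows from neatness in every rank. Our main result is the following.

\begin{theorem}[$=$ Theorem \ref{thm:main}]
\label{thm:intro}
Let $\cB$ be a $G$-invariant A-brane on $(X, \omega)$ and $\Sigma$ be a stratum of $X \sslash G$. The smooth locus of $C_\red \cap \Sigma$ is open and dense in $C_\red \cap \Sigma$, and each of its connected components $D$ has the following properties.
\begin{enumerate}
\item $\delta(D)$ is an integer and $\delta(D) \leq \tfrac{1}{2}(\dim G - \rank G)$.
\item $\delta(D) = 0$ in each of the following cases:
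\begin{enumerate}
\item $\fg$ is abelian;
\item $\cB$ has an invariant polarization;
\item $\nu$ is a complete intersection at one point of $D$;
\item $C$ is compact.
\end{enumerate}
\item If $\mu_\cB$ is dominated, then $(E, \nabla)$ descends to $D$, and $(D, E_\red, \nabla_\red)$ is an A-brane on $\Sigma$ if and only if $\delta(D) = 0$.
\end{enumerate}
\end{theorem}

The terms in (b) and (c) are explained in Definitions \ref{def:pol} and \ref{def:ci}. On a stratum with disconnected stabilizers, $E_\red$ may be an orbibundle (Subsection \ref{sub:descent}). Condition (N1) implies (c), so Theorem \ref{thm:intro} contains \cite[Theorem 1.2]{LXY}. Case (b) covers all the twisted cotangent branes of \cite[Section 7]{LXY}. In particular, the space-filling brane used there to interpret the Guillemin-Sternberg theorem reduces on every stratum of $T^*M \sslash G$. Case (a) is optimal in the following sense.

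\begin{corollary}
\label{cor:torus}
For a compact connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a torus.
\item For every free Hamiltonian $G$-action and every invariant rank-$1$ A-brane $\cB$ such that $C_\red$ is a submanifold, $\cB_\red$ is an A-brane.
\end{enumerate}
\end{corollary}

Domination can be weakened to (N2) for circle actions, but not for actions of a $2$-torus (Remark \ref{rem:circle} and Example \ref{ex:torus}). The bound in Theorem \ref{thm:intro}(1) is attained for connected $G$ with $[\fg, \fg] \cong \mathfrak{su}(2)^k$. We do not know the best bound for other groups.

\subsection{Brane reduction with a non-vanishing moment section}
If (N2) fails, then $\nabla$ cannot descend. The transverse holomorphic structure of $E$ may descend nevertheless, and one can look for a new metric which makes the quotient bundle an A-brane. We call the result a \emph{holomorphic reduction} (Definition \ref{def:hol}).

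\begin{theorem}[$=$ Theorem \ref{thm:hol}]
\label{thm:intro2}
Assume \textup{(F)} and \textup{(N1)}. Then $\cB$ has a holomorphic reduction if and only if
\begin{enumerate}
\item $\langle \mu_\cB(x), a \rangle = 0$ whenever $x \in \nu^{-1}(0)$, $a \in \fg_\CC$ and $\langle d\nu_x, a \rangle = 0$; and
\item the resulting flat partial connection $\nabla^\can$ along the characteristic foliation of $C_\red$ preserves some Hermitian metric.
\end{enumerate}
\end{theorem}

Both conditions hold for a space-filling brane of any rank if $G$ is connected and its action extends to a holomorphic $G_\CC$-action which is free and proper on $\nu^{-1}(0)$.

\medskip
We end with the sources of our methods and some related work. For algebraic actions of solvable groups, the zero fibre of the moment map is coisotropic by \cite[Theorem 1.5.7]{CG}. Our bound comes from an analytic and quantitative version of the argument by hypersurface sections given there. Case (c) rests on Gabber's theorem \cite{Gab}, and the passage to fixed loci follows \cite{SL}. The curvature condition in higher rank needs a different tool, Lemma \ref{lem:tangent}. It was suggested by Seidenberg's theorem that a derivation preserving an ideal preserves its radical \cite{Sei}.

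Zambon \cite{Zam} reduces a generalized complex brane by its own characteristic foliation, which is a different operation from the one considered here. Singular hyperK\"ahler quotients are stratified in \cite{May}, and generalized holomorphic bundles are obtained from generalized K\"ahler reduction in \cite{Wan}. Among the sequels to \cite{LXY}, the paper \cite{LXY2} treats complex Lagrangians in quotient stacks, and \cite{LYY} treats deformation quantization of coisotropic A-branes. To our knowledge, the hypotheses of \cite[Theorem 1.2]{LXY} have not been weakened before.

Section \ref{sec:branes} recalls invariant A-branes and describes them in transverse charts. Section \ref{sec:zero} contains the local complex geometry. Theorems \ref{thm:intro} and \ref{thm:intro2} are proved in Sections \ref{sec:red} and \ref{sec:hol}. Section \ref{sec:ex} gives applications, counterexamples and the proof of Corollary \ref{cor:torus}. The linear algebra is collected in Appendix \ref{app}.

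\section{$G$-invariant coisotropic A-branes}
\label{sec:branes}
Subsection \ref{sub:defs} reviews the notions we need from \cite{LXY}, and Subsection \ref{sub:charts} translates them into holomorphic symplectic geometry. Submanifolds are embedded, and their components may have different dimensions.

\subsection{A-branes and moment sections}
\label{sub:defs}
Let $\Omega$ be a closed complex $2$-form on a manifold $C$, with kernels $\cF \subset TC$ and $\cE \subset TC \otimes \CC$. It is \emph{transverse holomorphic symplectic} if $\cF$ is a subbundle and $TC/\cF$ has a complex structure for which the form induced by $\Omega$ is complex bilinear. In that case $\cE$ and $\cF$ are involutive, and
\begin{equation*}
\cE + \overline{\cE} = TC \otimes \CC, \qquad \cE \cap \overline{\cE} = \cF \otimes \CC.
\end{equation*}
A $2$-form is \emph{of transverse type} $(1,1)$ if it comes from a $(1,1)$-form on $TC/\cF$. Equivalently, it vanishes on $\cE \times \cE$ and on $\overline{\cE} \times \overline{\cE}$.

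For a Hermitian vector bundle $E$ of rank $r$ with a unitary connection $\nabla$, write the curvature as $F^\nabla = F_0^\nabla - \sqrt{-1} F_{\operatorname{tr}}^\nabla \Id_E$, where $F_0^\nabla$ is traceless.

\begin{definition}[\cite{KO, Her}]
\label{def:brane}
An \emph{A-brane} $\cB = (C, E, \nabla)$ on $(X, \omega)$ consists of a coisotropic submanifold $C$ and such a pair $(E, \nabla)$ over $C$, subject to two conditions:
\begin{enumerate}
\item the form $\Omega := F_{\operatorname{tr}}^\nabla + \sqrt{-1} \omega \vert_C$ is transverse holomorphic symplectic;
\item the form $F_0^\nabla$ has transverse type $(1,1)$.
\end{enumerate}
It is $G$-\emph{invariant} if $G$ preserves $C$ and the action is lifted to $E$, preserving the metric and $\nabla$.
\end{definition}

For an A-brane, $\cF = (TC)^{\perp \omega}$ is the characteristic distribution of $C$. Suppose that $\cB$ is $G$-invariant. For $a \in \fg$, put $\chi(a)(x) = \frac{d}{dt} \big\vert_{t=0} \exp(-ta) \cdot x$, and let $\cL_a$ be the infinitesimal action on sections of $E$. The \emph{moment section} and the \emph{moment trace} are
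\begin{equation*}
\langle \mu_\cB, a \rangle := \cL_a - \nabla_{\chi(a)} + \langle \mu, a \rangle \Id_E, \qquad \nu := \tfrac{\sqrt{-1}}{r} \operatorname{Tr} \mu_\cB.
\end{equation*}
Write $\nu_a = \langle \nu, a \rangle$, and let $m_a = \langle \mu_\cB, a \rangle + \sqrt{-1} \nu_a \Id_E$ be the traceless part of $\langle \mu_\cB, a \rangle$. All these expressions are extended complex linearly to $a \in \fg_\CC$. Both $\mu_\cB$ and $\nu$ are equivariant. The invariance of the metric and the identity $[\cL_a, \nabla_u] = \nabla_{[\chi(a), u]}$ give
\begin{equation}
\label{eq:moment}
\operatorname{Im} \nu = \mu \vert_C, \qquad \iota_{\chi(a)} \Omega = d\nu_a, \qquad \iota_{\chi(a)} F_0^\nabla = \nabla m_a.
\end{equation}
See \cite[Section 3]{LXY}, where neither freeness nor connectedness is used.

\begin{proposition}
If $r = 1$, or if $\mu_\cB$ is neat, then $\mu_\cB$ is dominated.
\end{proposition}
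\begin{proof}
If $r = 1$, then $\mu_\cB = -\sqrt{-1} \nu$. In the neat case, let $\rho$ be the distance to $\nu^{-1}(0)$ in a coordinate chart. Locally, (N1) gives $\rho \leq c \lvert \nu \rvert$ and (N2) gives $\lvert \mu_\cB \rvert \leq c' \rho$.
\end{proof}

\subsection{Transverse charts}
\label{sub:charts}
Take a foliation chart $U \cong B \times Y$ for $\cF$, where $B$ is a ball and the plaques are the fibres of the projection $p: U \to Y$. Since $\Omega$ is closed, $\Omega = p^*\Omega_Y$ for a closed form $\Omega_Y$. The complex kernel of $\Omega_Y$ is involutive, so $(Y, \Omega_Y)$ is a holomorphic symplectic manifold by the Newlander-Nirenberg theorem (cf. \cite[Section 3]{LYY}). We call $p$ a \emph{transverse chart}.

By \eqref{eq:moment}, $d\nu$ vanishes on $\cE$. Hence $\nu = f \circ p$ for a holomorphic map $f: Y \to \fg_\CC^*$. Put $f_a = \langle f, a \rangle$ and define a holomorphic vector field $v_a$ by $\iota_{v_a} \Omega_Y = df_a$. Then \eqref{eq:moment} shows that $dp(\chi(a)) = v_a + \overline{v_a}$ for $a \in \fg$, and the equivariance of $\nu$ gives
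\begin{equation}
\label{eq:equiv}
v_a f_b = f_{[a, b]} \quad \text{for all } a, b \in \fg_\CC.
\end{equation}

Thus $\nu^{-1}(0) \cap U = B \times Z$, where $Z := f^{-1}(0)$ is a complex analytic set. If $Z$ is a smooth real submanifold near a point, then its tangent spaces are complex on the dense set of regular points, and hence everywhere near that point. Consequently,
\begin{equation}
\label{eq:smooth}
\nu^{-1}(0) \text{ is a submanifold near } x \iff p(x) \text{ is a regular point of } Z.
\end{equation}
Here and below, analytic sets carry their reduced structure.

\begin{definition}
\label{def:pol}
An \emph{invariant polarization} of $\cB$ is a $G$-invariant subbundle $\mathcal{P} \subset TC$ which, in every transverse chart, is the preimage under $dp$ of the tangent bundle of a holomorphic Lagrangian foliation of $Y$.
\end{definition}

\section{Zero fibres of holomorphic moment maps}
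\label{sec:zero}
This section supplies the two local ingredients of the main theorem. Subsection \ref{sub:defect} concerns the support of the reduced brane, and Subsection \ref{sub:tangent} prepares the study of its curvature.

\subsection{The defect of the zero fibre}
\label{sub:defect}
For a complex subspace $P$ of a complex symplectic vector space, let $\delta(P)$ be half the complex rank of the symplectic form on $P^\perp$ (see Appendix \ref{app}). Let $(Y, \Omega_Y)$ be a holomorphic symplectic manifold and $f: Y \to \fg_\CC^*$ be a holomorphic map satisfying \eqref{eq:equiv}.

\begin{theorem}
\label{thm:local}
Let $y$ be a regular point of $Z = f^{-1}(0)$.
\begin{enumerate}
\item $\delta(T_yZ) \leq \tfrac{1}{2}(\dim G - \rank G)$.
\item If the vector fields $v_a$ preserve a holomorphic Lagrangian foliation, then $\delta(T_yZ) = 0$.
\item If the ideal $J \subset \mathcal{O}_{Y, y}$ generated by the $f_a$ can be generated by $\operatorname{codim}_y Z$ elements, then $Z$ is coisotropic near $y$.
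\end{enumerate}
\end{theorem}

For the first statement, we impose the equations of $Z$ one at a time, as in \cite[Section 1.5]{CG}. For an analytic set $A \subset Y$, let $\delta(A)$ be the maximum of $\delta(T_yA)$ over its regular locus $A_{\operatorname{reg}}$.

\begin{lemma}
\label{lem:cut}
Let $g$ be a holomorphic function on $Y$ with Hamiltonian vector field $v$, and suppose that $A' := A \cap g^{-1}(0)$ is non-empty. Then $\delta(A') \leq \delta(A) + 1$. If $\delta(A) = 0$ and $v$ is tangent to $A_{\operatorname{reg}}$, then $\delta(A') = 0$.
\end{lemma}
\begin{proof}
We claim that, for $y$ in a dense subset of $A'_{\operatorname{reg}}$, the space $T_yA'$ is a limit of spaces $T_{y_i}A \cap \ker dg$ with $y_i \in A_{\operatorname{reg}}$. Since $\ker dg = v^\perp$, the lemma then follows from Proposition \ref{prop:lin}(2) and (3).

To prove the claim, shrink $Y$ around a given regular point of $A'$ so that $A'$ is a connected manifold. As $Y$ can be taken arbitrarily small, it suffices to find one point $y$ with the stated property. Choose an irreducible component $A_1$ of $A$ containing $A'$. If $g$ vanishes on $A_1$, then $A' = A_1$, and any $y \in A_1 \cap A_{\operatorname{reg}}$ will do.

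Otherwise, $A'$ has codimension $1$ in $A_1$. Let $\pi: \widetilde{A} \to A_1$ be the normalization. The set $\widetilde{A}' = (g \circ \pi)^{-1}(0)$ has pure codimension $1$ and is finite over $A'$, whereas the singular locus of $\widetilde{A}$ has codimension at least $2$. So there is a point $\widetilde{y} \in \widetilde{A}'$ at which $\widetilde{A}$ and $\widetilde{A}'$ are smooth and $\pi: \widetilde{A}' \to A'$ is a local biholomorphism. Near $\widetilde{y}$, we have $g \circ \pi = t^k$ for some coordinate function $t$ and some $k \geq 1$.

Choose $\widetilde{y}_i \to \widetilde{y}$ with $t(\widetilde{y}_i) \neq 0$ and $y_i := \pi(\widetilde{y}_i) \in A_{\operatorname{reg}}$. At $\widetilde{y}_i$, the map $d\pi$ sends $\ker dt$ isomorphically onto $T_{y_i}A \cap \ker dg$. At $\widetilde{y}$, it sends $\ker dt$ isomorphically onto $T_yA'$, where $y = \pi(\widetilde{y})$. The claim follows by continuity.
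\end{proof}

For the third statement, we use the following result.

\begin{theorem}[Gabber \cite{Gab}]
\label{thm:gabber}
Let $R$ be an associative algebra over $\mathbb{Q}[\epsilon]/(\epsilon^2)$ such that $R/\epsilon R$ is commutative and Noetherian, and let $M$ be a finitely generated left $R$-module. Suppose that multiplication by $\epsilon$ induces bijections $R/\epsilon R \to \epsilon R$ and $M/\epsilon M \to \epsilon M$. Then the radical of the annihilator of $M/\epsilon M$ in $R/\epsilon R$ is closed under the Poisson bracket defined by $gh - hg = \epsilon \{g, h\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) A Borel subalgebra $\mathfrak{b} \subset \fg_\CC$ is solvable, of codimension $\frac{1}{2}(\dim G - \rank G)$. Choose a basis $a_1, \dots, a_k$ of $\fg_\CC$ such that $a_1, \dots, a_l$ span $\mathfrak{b}$ and, for $j \leq l$, the element $a_j$ normalizes the span of $a_1, \dots, a_{j-1}$. Let $A_j$ be the common zero set of $f_{a_1}, \dots, f_{a_j}$, so that $A_0 = Y$ and $A_k = Z$.

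Let $j \leq l$. By \eqref{eq:equiv}, the functions $f_{a_1}, \dots, f_{a_{j-1}}$ satisfy a homogeneous linear differential equation along the flow of $v_{a_j}$. This flow therefore preserves $A_{j-1}$. Lemma \ref{lem:cut} gives $\delta(A_l) = 0$ by induction, and then $\delta(Z) \leq k - l$.

(2) Choose Darboux coordinates $(z, w)$ in which the leaves are the level sets of $z$. Since $v_a$ preserves the foliation, $\partial f_a / \partial w_j = \pm v_a z_j$ depends only on $z$. So $f$ is affine in $w$.

Let $\Lambda$ be the tangent space of the leaf at $y$, and put $O = \{ v_a(y) : a \in \fg_\CC \}$. The flows of the $v_a$ preserve $Z$, hence $O \subset T_yZ \subset \ker df_y = O^\perp$. As $f$ is affine on the leaf, we also have $\Lambda \cap O^\perp \subset T_yZ$. Therefore
\begin{equation*}
(T_yZ)^\perp \subset O^\perp \cap (\Lambda + O) = (\Lambda \cap O^\perp) + O \subset T_yZ.
\end{equation*}

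(3) Write $\mathcal{O} = \mathcal{O}_{Y, y}$. This ring is regular, so $J$ is generated by a regular sequence $h_1, \dots, h_c$. By \eqref{eq:equiv} and the Leibniz rule, $\{J, J\} \subset J$. Equip $R = \mathcal{O}[\epsilon]/(\epsilon^2)$ with the associative product $g * h = gh + \frac{\epsilon}{2} \{g, h\}$, and put $M = R / \sum_j R * h_j$. Then $M/\epsilon M = \mathcal{O}/J$.

To see that the surjection $M/\epsilon M \to \epsilon M$ is injective, suppose that $\epsilon g = \sum_j (g_j + \epsilon g_j') * h_j$ with $g, g_j, g_j' \in \mathcal{O}$. Then $\sum_j g_j h_j = 0$. All relations among a regular sequence are Koszul relations, so every $g_j$ lies in $J$. Thus
\begin{equation*}
g = \textstyle\sum_j g_j' h_j + \tfrac{1}{2} \sum_j \{g_j, h_j\} \in J,
\end{equation*}
as required. By Theorem \ref{thm:gabber}, the ideal $\sqrt{J}$ of the germ of $Z$ is closed under the Poisson bracket. This means that $Z$ is coisotropic near $y$.
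\end{proof}

\subsection{A tangency lemma}
\label{sub:tangent}
At a clean value, a vector is tangent to $f^{-1}(0)$ as soon as it is annihilated by $df$. The next lemma is a substitute for this fact. It applies even if $df$ vanishes along the whole zero set.

\begin{lemma}
\label{lem:tangent}
Let $Y \subset \CC^n$ be open, and let $f = (f_1, \dots, f_k)$ be a holomorphic map on $Y$ whose zero set is $Z = Y \cap P$ for a linear subspace $P$. Regard $w \in P$ as a constant $(1,0)$-vector field. Let $\xi$ be a smooth $(1,0)$-vector field on $Y$ such that
\begin{equation*}
\xi f_j = \overline{w} \phi_j + \psi_j \quad (j = 1, \dots, k),
\end{equation*}
where $\phi_j, \psi_j$ are smooth functions with $\lvert \phi_j \rvert, \lvert \psi_j \rvert \leq c \lvert f \rvert$. Then $\xi(z) \in P$ for all $z \in Z$.
\end{lemma}
\begin{proof}
For a smooth function $g$ and $z \in Z$, let $g^z \in \CC[[y_1, \dots, y_n]]$ be the Taylor series of $g(z + y)$ with $\overline{y}$ set to zero. The map $g \mapsto g^z$ is a ring homomorphism commuting with each $\partial/\partial y_i$. If $\beta: \CC \to \CC^n$ is a polynomial curve with $\beta(0) = 0$, then
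\begin{equation}
\label{eq:taylor}
g^z(\beta(\tau)) = \sum_{l \geq 0} \frac{\tau^l}{l!} \left( \partial_\tau^l \big\vert_{\tau = 0} \, g(z + \beta(\tau)) \right).
\end{equation}

Suppose that the open subset $Z' = \{ z \in Z : \xi(z) \notin P \}$ of $Z$ is non-empty. For $z \in Z'$, let $\gamma_z \in \CC[[\tau]]^n$ be the formal solution of $\dot{\gamma}_z = \xi^z(\gamma_z)$ with $\gamma_z(0) = 0$. Its coefficients are smooth in $z$. Put
\begin{equation*}
d(z) = \min_j \operatorname{ord}_\tau f_j^z(\gamma_z) \geq 1.
\end{equation*}
There is a linear function $s$ vanishing on $P$ such that $s(\gamma_z)$ has order $1$. By the Nullstellensatz, a power of $s$ lies in the ideal generated by the $f_j$ at $z$. So $d(z)$ is finite. The set on which $d(z)$ takes its least value $d$ is open, and we replace $Z'$ by this set.

We next replace the smooth family $\gamma_z$ by a holomorphic one. Let $V \subset Z' \times \CC^{nd}$ be the analytic set of pairs $(z, \beta)$ such that $\beta$ is a polynomial curve of degree at most $d$, $\beta(0) = 0$, and $f(z + \beta(\tau)) = O(\lvert \tau \rvert^d)$. Truncating $\gamma_z$ gives a smooth section $\sigma$ of $V \to Z'$. Put $V_0 = V$ and let $V_{i+1}$ be the singular locus of $V_i$. Take the largest $i$ with $\sigma(Z') \subset V_i$, and a point $z_0$ with $\sigma(z_0) \notin V_{i+1}$.

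Near $\sigma(z_0)$, the holomorphic map of manifolds $V_i \to Z'$ has the smooth section $\sigma$, so it is a submersion there. It therefore has a local holomorphic section $z \mapsto (z, \beta_z)$ with
\begin{equation}
\label{eq:cong}
\beta_{z_0} \equiv \gamma_{z_0} \pmod{\tau^{d+1}}.
\end{equation}

Consider $\Phi_j(z, \tau) = \phi_j(z + \beta_z(\tau))$. For each $z$, this function is $O(\lvert \tau \rvert^d)$. Hence $\partial_\tau^l \Phi_j(z, 0) = 0$ for all $l < d$ and all $z \in Z'$ near $z_0$. We differentiate these identities in $z$ along $\overline{w}$. Since $\beta_z(\tau)$ is holomorphic in $(z, \tau)$ and divisible by $\tau$, the chain rule gives
\begin{equation*}
\overline{w} \Phi_j = (\overline{w} \phi_j)(z + \beta_z(\tau)) + \overline{\tau} R_j(z, \tau)
\end{equation*}
with $R_j$ smooth. The last term is annihilated by $\partial_\tau^l \vert_{\tau = 0}$. By \eqref{eq:taylor} and \eqref{eq:cong}, the series $(\overline{w} \phi_j)^{z_0}(\gamma_{z_0})$ has order at least $d$. The same holds for $\psi_j^{z_0}(\gamma_{z_0})$, because $\psi_j(z_0 + \beta_{z_0}(\tau)) = O(\lvert \tau \rvert^d)$. Thus
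\begin{equation*}
\tfrac{d}{d\tau} f_j^{z_0}(\gamma_{z_0}) = (\xi f_j)^{z_0}(\gamma_{z_0})
\end{equation*}
has order at least $d$ for every $j$. By the definition of $d$, it has order $d - 1$ for some $j$. This is a contradiction.
\end{proof}

\section{Singular brane reduction}
\label{sec:red}
We now prove Theorem \ref{thm:intro}. Subsection \ref{sub:fixed} passes to the locus with a given stabilizer. Subsections \ref{sub:support} and \ref{sub:descent} construct the reduced support and the reduced bundle, and Subsection \ref{sub:proof} completes the proof.

\subsection{Restricting A-branes to fixed loci}
\label{sub:fixed}
Fix an invariant inner product on $\fg$. Let $H \subset G$ be a closed subgroup, with normalizer $N$ and $\fn = \operatorname{Lie}(N)$. The set $X_H$ of points with stabilizer exactly $H$ is a symplectic submanifold, with $T_xX_H = (T_xX)^H$. By \cite{SL}, the quotient $X \sslash G$ is partitioned into the \emph{strata}
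\begin{equation*}
\Sigma = (\mu^{-1}(0) \cap X_H)/N,
\end{equation*}
indexed by the conjugacy classes of $H$, and $\Sigma$ is a regular symplectic quotient for the free action of $N/H$ on $X_H$. Explicitly, $q: \mu^{-1}(0) \cap X_H \to \Sigma$ is a principal $N/H$-bundle, $q^*\omega_\red$ is the restriction of $\omega$, and
\begin{equation}
\label{eq:level}
T_x(\mu^{-1}(0) \cap X_H) = \fn_{(x)}^{\perp \omega}, \quad \text{where } \fn_{(x)} := \{ \chi(a)(x) : a \in \fn \}.
\end{equation}
In the rest of this section, $\perp \omega$ is taken inside $T_xX_H$, as it is in \eqref{eq:level}. Put $C_H = C \cap X_H$.

\begin{proposition}
\label{prop:fixed}
The triple $\cB_H = (C_H, E \vert_{C_H}, \nabla \vert_{C_H})$ is an $N$-invariant A-brane on $X_H$. Its moment trace $\nu_H$ satisfies $\lvert \nu_H \rvert = \lvert \nu \rvert$ on $C_H$. If $\cB$ has a dominated moment section (resp. an invariant polarization), then so does $\cB_H$.
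\end{proposition}
\begin{proof}
The set $C_H$ is a submanifold with $T_xC_H = (T_xC)^H$. By Proposition \ref{prop:inv}, it is coisotropic in $X_H$, with characteristic space $\cF_x^H$. Taking invariants is exact, so $T_xC_H/\cF_x^H = (T_xC/\cF_x)^H$. This is a complex symplectic subspace of $T_xC/\cF_x$. Hence both conditions of Definition \ref{def:brane} are inherited.

The moment section and trace of $\cB_H$ are obtained by restricting those of $\cB$ to $C_H$ and to $\fn$. For $x \in C_H$, the functional $\nu(x)$ is $H$-invariant. It therefore vanishes on the orthogonal complement of $\fg^H$, and $\fg^H \subset \fn$. This gives $\lvert \nu_H \rvert = \lvert \nu \rvert$, and the statement on domination follows.

Finally, let $\mathcal{P}$ be an invariant polarization and $p: U \to Y$ be a transverse chart of $C$. The map $p \vert_{C_H}$ has locally constant rank. Locally, it is a submersion onto a complex symplectic submanifold $Y_H \subset Y$, and this is a transverse chart of $C_H$. The tangent spaces of the Lagrangian foliation meet $TY_H$ in the spaces $(\mathcal{P}_x/\cF_x)^H$, which are Lagrangian in $TY_H$ by Proposition \ref{prop:inv}. Having constant rank, these intersections form an involutive holomorphic subbundle. So $\mathcal{P} \cap TC_H$ is an invariant polarization of $\cB_H$.
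\end{proof}

In particular, $C_\red \cap \Sigma = \nu_H^{-1}(0)/N$. From now on in this section, $p$, $Y$, $f$ and $Z$ refer to a transverse chart of $\cB_H$, with the group $N$ in place of $G$. By \eqref{eq:smooth}, a point $q(x)$ lies in the smooth locus of $C_\red \cap \Sigma$ exactly when $p(x) \in Z_{\operatorname{reg}}$.

\begin{definition}
\label{def:ci}
Let $x \in \nu_H^{-1}(0)$. We say that $\nu$ is a \emph{complete intersection} at $q(x)$ if the ideal of $\mathcal{O}_{Y, p(x)}$ generated by the components of $f$ can be generated by $\operatorname{codim}_{p(x)} Z$ elements.
\end{definition}

\begin{remark}
\label{rem:clean}
Suppose that $0$ is a clean value of $\nu$. Taking $H$-fixed points shows that it is a clean value of $\nu_H$, and hence of $f$. Locally, we can then choose $\operatorname{codim} Z$ components of $f$ with independent differentials, and these generate the full ideal of $Z$. So $C_\red \cap \Sigma$ is smooth and $\nu$ is a complete intersection everywhere. Another instance of Definition \ref{def:ci} occurs when $Z$ has the expected codimension $\dim N/H$, since $f_a$ vanishes near $Z$ for $a \in \operatorname{Lie}(H)$.
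\end{remark}

\subsection{The support of the reduction}
\label{sub:support}
Let $D$ be a connected component of the smooth locus of $C_\red \cap \Sigma$, and put $S = q^{-1}(D)$. For $x \in S$, write $P_x = T_{p(x)}Z$.

\begin{proposition}
\label{prop:support}
The rank of $\omega_\red$ on $(T_{q(x)}D)^{\perp \omega_\red}$ is $4\delta(P_x)$. If $\delta(D) = 0$, then $\Omega \vert_S$ descends to a transverse holomorphic symplectic form $\Omega_\red$ on $D$, whose transverse space at $q(x)$ is $P_x/P_x^\perp$.
\end{proposition}
\begin{proof}
The space $T_xS = dp^{-1}(P_x)$ contains $\ker dp = (T_xC_H)^{\perp \omega}$. Hence $(T_xS)^{\perp \omega} \subset T_xC_H$. As $\omega \vert_{C_H} = p^*\operatorname{Im} \Omega_Y$, Proposition \ref{prop:lin}(4) shows that $(T_xS)^{\perp \omega} = dp^{-1}(P_x^\perp)$ and that $\omega$ has rank $4\delta(P_x)$ on this space. By \eqref{eq:level}, we have $\fn_{(x)} \subset T_xS \subset \fn_{(x)}^{\perp \omega}$. The same inclusions then hold for $(T_xS)^{\perp \omega}$, and
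\begin{equation*}
(T_{q(x)}D)^{\perp \omega_\red} = (T_xS)^{\perp \omega}/\fn_{(x)}.
\end{equation*}
This proves the first statement.

The form $\Omega \vert_S$ is $N$-invariant, and it is horizontal by \eqref{eq:moment}. So it descends to a closed form $\Omega_\red$. If $\delta(D) = 0$, then $P_x^\perp \subset P_x$, and the real kernel of $\Omega_\red$ is $dp^{-1}(P_x^\perp)/\fn_{(x)}$. This is the characteristic space of the coisotropic submanifold $D$, so it has constant dimension. The quotient of $T_{q(x)}D$ by it is the complex vector space $P_x/P_x^\perp$, on which the induced form is complex bilinear.
\end{proof}

\subsection{Descending the bundle to a stratum}
\label{sub:descent}
Suppose that $\mu_\cB$ vanishes on $S$, as it does when it is dominated. Then $\nabla_{\chi(a)} = \cL_a$ on $E \vert_S$ for all $a \in \fn$. In particular, the identity component $H^\circ$ acts trivially on $E \vert_S$.

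Each local section $\sigma$ of $q: S \to D$ gives a Hermitian bundle with connection $\sigma^*(E, \nabla)$. Any other section is locally of the form $g \cdot \sigma$, with $g$ a smooth $N$-valued function. Multiplication by $g$ is a unitary isomorphism between the two pullbacks. It preserves the connections, because $\nabla$ is invariant and agrees with the action along orbits. A different choice of $g$ changes this isomorphism by an element of the finite group $H/H^\circ$.

These pullbacks thus form a Hermitian orbibundle with connection $(E_\red, \nabla_\red)$ over $D$, viewed as the orbifold $S/(N/H^\circ)$. It is an ordinary vector bundle if $H$ acts trivially on $E \vert_S$, for instance if $H$ is connected. We call $(D, E_\red, \nabla_\red)$ an A-brane if the local pullbacks satisfy Definition \ref{def:brane}.

\subsection{Reduction of $G$-invariant A-branes}
\label{sub:proof}

\begin{theorem}[$=$ Theorem \ref{thm:intro}]
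\label{thm:main}
The smooth locus of $C_\red \cap \Sigma$ is open and dense in $C_\red \cap \Sigma$. Each of its connected components $D$ satisfies the following.
\begin{enumerate}
\item $\delta(D)$ is an integer and $\delta(D) \leq \tfrac{1}{2}(\dim G - \rank G)$.
\item $\delta(D) = 0$ if \textup{(a)} $\fg$ is abelian, or \textup{(b)} $\cB$ has an invariant polarization, or \textup{(c)} $\nu$ is a complete intersection at one point of $D$, or \textup{(d)} $C$ is compact.
\item If $\mu_\cB$ is dominated, then $(D, E_\red, \nabla_\red)$ is an A-brane on $\Sigma$ if and only if $\delta(D) = 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion holds because $Z_{\operatorname{reg}}$ is open and dense in $Z$ in every chart.

(1) By Proposition \ref{prop:support} and Theorem \ref{thm:local}(1), $\delta(D)$ is an integer not exceeding $\frac{1}{2}(\dim N - \rank N)$. This number is the dimension of the derived algebra of a Borel subalgebra of $\fn_\CC$. Such a subalgebra lies in a Borel subalgebra of $\fg_\CC$, so the number is at most $\frac{1}{2}(\dim G - \rank G)$.

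(2) Case (a) follows from (1). Case (b) follows from Proposition \ref{prop:fixed} and Theorem \ref{thm:local}(2).

In case (c), the open set of points near which $D$ is coisotropic is non-empty, by Theorem \ref{thm:local}(3). It is also closed. Indeed, take a chart in which $Z$ is connected and is cut out by coordinate functions $s_i$. Coisotropy means that the holomorphic functions $\{s_i, s_j\} \vert_Z$ vanish, and the identity theorem applies. As $D$ is connected, $\delta(D) = 0$.

In case (d), let $x$ be a point where $\lvert \nu_a \rvert$ attains its maximum on a connected component of $C$. By the maximum principle in transverse charts of $C$, the closed set $\{ \nu_a = \nu_a(x) \}$ is open in that component. So $\nu$ is locally constant and $0$ is a clean value. Remark \ref{rem:clean} reduces this case to (c).

(3) The support of an A-brane is coisotropic, so the condition is necessary. Assume that $\delta(D) = 0$. We have $F_{\operatorname{tr}}^{\nabla_\red} + \sqrt{-1} \omega_\red \vert_D = \Omega_\red$, which is transverse holomorphic symplectic by Proposition \ref{prop:support}. It remains to show that, for $x \in S$, the $(1,1)$-form induced by $F_0^\nabla$ on $P_x$ descends to $P_x/P_x^\perp$.

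Identify $Y$ with the slice of $B \times Y$ through $x$, and restrict $(E, \nabla)$ to it. After shrinking $Y$, choose coordinates in which $Z = Y \cap P$ for a linear subspace $P$, so that $P = P_x$. Fix $w \in P$. Define a smooth $\operatorname{End}(E)$-valued $(1,0)$-vector field $\xi$ on $Y$ by
\begin{equation*}
\Omega_Y(u, \xi) = F_0^\nabla(u, \overline{w}) \quad \text{for all } u \in T^{1,0}Y.
\end{equation*}
Since $F_0^\nabla$ has transverse type $(1,1)$, equation \eqref{eq:moment} gives, for $a \in \fn$,
\begin{equation*}
\xi f_a = \Omega_Y(v_a, \xi) = F_0^\nabla(v_a, \overline{w}) = F_0^\nabla(\chi(a), \overline{w}) = \nabla_{\overline{w}} m_a.
\end{equation*}
In a local frame with $\nabla = d + \alpha$, the right hand side is $\overline{w} m_a + [\alpha(\overline{w}), m_a]$. By domination and Proposition \ref{prop:fixed}, both $m_a$ and $[\alpha(\overline{w}), m_a]$ are bounded by a constant multiple of $\lvert f \rvert$ near $x$.

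Lemma \ref{lem:tangent} applies to each matrix entry of $\xi$ and yields $\xi(x) \in P \otimes \operatorname{End}(E_x)$. Hence $F_0^\nabla(u, \overline{w}) = 0$ at $x$ for all $u \in P_x^\perp$ and $w \in P_x$. Taking adjoints gives $F_0^\nabla(\overline{u}, w) = 0$. So the form descends to $P_x/P_x^\perp$, and $F_0^{\nabla_\red}$ has transverse type $(1,1)$.
\end{proof}

Thus every invariant rank-$1$ A-brane has a canonical reduction on every stratum. It is supported on the union, possibly empty, of the components of defect zero.

\begin{remark}
\label{rem:circle}
If $\dim G = 1$, then (N2) can replace domination in (3). The proof only uses the vanishing of $\mu_\cB$ on $S$ and the estimate $\lvert m_a \rvert \leq c \lvert f \rvert$ on $Y$ near regular points of $Z$. If $f$ vanishes identically near such a point, then so does $m_a$, by (N2). Otherwise, $f = s^k$ for a coordinate function $s$. Then \eqref{eq:moment} gives $\lvert \nabla m_a \rvert \leq c \lvert s \rvert^{k-1}$, and we integrate along segments starting on $\{ s = 0 \}$, where $m_a = 0$.
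\end{remark}

\section{Holomorphic reduction of higher rank A-branes}
\label{sec:hol}
In this section, we assume (F) and (N1), but not (N2). Subsection \ref{sub:can} constructs the part of the reduced connection which is independent of choices. Subsection \ref{sub:exist} decides when it extends to an A-brane. The idea of viewing a brane as a module over the Lie algebroid $\cE$ is taken from Gualtieri \cite{Gua}.

\subsection{The canonical partial connection}
\label{sub:can}
Put $C^0 = \nu^{-1}(0)$, with quotient map $q: C^0 \to C_\red$. By Remark \ref{rem:clean}, Theorem \ref{thm:main} and Proposition \ref{prop:support}, $C_\red$ is coisotropic and carries the transverse holomorphic symplectic form $\Omega_\red$. Denote its kernels by $\cF_\red$ and $\cE_\red$. Set
\begin{equation*}
E' := (E \vert_{C^0})/G, \qquad \cE^{\operatorname{tan}} := \cE \cap (TC^0 \otimes \CC), \qquad \cE^0 := dq^{-1}(\cE_\red).
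\end{equation*}

\begin{definition}
\label{def:hol}
A \emph{holomorphic reduction} of $\cB$ is an A-brane $(C_\red, E', \nabla')$, for some Hermitian metric on $E'$, such that $q^*\nabla'$ and $\nabla \vert_{C^0}$ agree along $\cE^{\operatorname{tan}}$ and induce the same connection on $\det E \vert_{C^0}$.
\end{definition}

If $\mu_\cB$ is neat, then $\cB_\red$ is a holomorphic reduction.

In a transverse chart, put $P = T^{1,0}Z$. Then $\cE^{\operatorname{tan}} = dp^{-1}(\overline{P})$ and $\cE^0 = dp^{-1}(P^\perp \oplus \overline{P})$. By (N1), $P = \ker df$, so $P^\perp$ is spanned by the $v_a$. Therefore
\begin{equation*}
\cE^0 = \chi(\fg_\CC) + \cE^{\operatorname{tan}}.
\end{equation*}
For $a \in \fg_\CC$ and $u \in \cE^{\operatorname{tan}}$, we wish to define
\begin{equation}
\label{eq:can}
\nabla^\can_{\chi(a) + u} := \cL_a + \nabla_u = \nabla_{\chi(a) + u} + \langle \mu_\cB, a \rangle.
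\end{equation}
By \eqref{eq:moment}, $\chi(a)(x) \in \cE^{\operatorname{tan}}_x$ if and only if $(d\nu_a)_x = 0$. So \eqref{eq:can} is well defined exactly when
\begin{equation}
\label{eq:iso}
\langle \mu_\cB(x), a \rangle = 0 \quad \text{for all } x \in C^0 \text{ and } a \in \fg_\CC \text{ with } (d\nu_a)_x = 0.
\end{equation}

\begin{lemma}
\label{lem:can}
If \eqref{eq:iso} holds, then $\nabla^\can$ descends to an $\cE_\red$-connection on $E'$ with curvature $-\omega_\red \Id_{E'}$. In particular, it is flat along $\cF_\red$.
\end{lemma}
\begin{proof}
The bundle map $(a, u) \mapsto \chi(a) + u$ is onto $\cE^0$, so \eqref{eq:can} defines a smooth $\cE^0$-connection. It is $G$-invariant and agrees with the action along orbits. Hence it descends.

We compute its curvature on the vector fields $\chi(a)$ and on sections $u, u'$ of $\cE^{\operatorname{tan}}$. On the pairs $(\chi(a), \chi(b))$ and $(\chi(a), u)$ it vanishes, because $[\cL_a, \cL_b] = \cL_{[a,b]}$ and $[\cL_a, \nabla_u] = \nabla_{[\chi(a), u]}$. The form $\omega$ also vanishes on these pairs, since $C^0 \subset \mu^{-1}(0)$. On $(u, u')$ the curvature is $F^\nabla(u, u')$. This equals $-\omega(u, u') \Id_E$, as $F^\nabla + \omega \Id_E = F_0^\nabla - \sqrt{-1} \Omega \Id_E$ vanishes on $\cE \times \cE$.
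\end{proof}

\subsection{Existence of holomorphic reductions}
\label{sub:exist}

\begin{theorem}[$=$ Theorem \ref{thm:intro2}]
\label{thm:hol}
The A-brane $\cB$ has a holomorphic reduction if and only if \eqref{eq:iso} holds and $E'$ has a Hermitian metric which is $\nabla^\can$-parallel along $\cF_\red$. Every holomorphic reduction agrees with $\nabla^\can$ along $\cE_\red$.
\end{theorem}
\begin{proof}
For a holomorphic reduction, $q^*\nabla'$ equals $\cL_a$ along $\chi(a)$ and equals $\nabla$ along $\cE^{\operatorname{tan}}$. So \eqref{eq:can} is well defined and $\nabla'$ extends $\nabla^\can$. The metric of the reduction is then parallel along $\cF_\red$.

Conversely, assume \eqref{eq:iso}, and let $h'$ be a metric which is parallel along $\cF_\red$. Since $\operatorname{Tr} \mu_\cB = 0$ on $C^0$, the metric and connection of $\det E$ descend to a metric $h^{\det}$ and a unitary connection $\nabla^{\det}$ on $\det E'$. By \eqref{eq:can}, $\nabla^\can$ induces the restriction of $\nabla^{\det}$ to $\cE_\red$. The ratio $\det h'/h^{\det}$ is therefore constant along $\cF_\red$. After rescaling $h'$, we may assume that it is $1$.

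For $u \in \cE_\red$, put $\nabla'_u = \nabla^\can_u$ and define $\nabla'_{\overline{u}}$ by
\begin{equation*}
h'(s, \nabla'_{\overline{u}} s') = u \, h'(s, s') - h'(\nabla^\can_u s, s').
\end{equation*}
The two prescriptions agree on $\cE_\red \cap \overline{\cE_\red} = \cF_\red \otimes \CC$, because $h'$ is parallel in these directions. They define the unique unitary connection $\nabla'$ extending $\nabla^\can$. The same uniqueness, applied to $\det E'$, shows that $\nabla'$ induces $\nabla^{\det}$. Hence $F_{\operatorname{tr}}^{\nabla'} = \operatorname{Re} \Omega_\red$.

By Lemma \ref{lem:can}, the curvature of $\nabla'$ is scalar on $\cE_\red \times \cE_\red$, so $F_0^{\nabla'}$ vanishes there. By unitarity, it also vanishes on $\overline{\cE_\red} \times \overline{\cE_\red}$. Thus $F_0^{\nabla'}$ has transverse type $(1,1)$, and $(C_\red, E', \nabla')$ is a holomorphic reduction.
\end{proof}

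\begin{corollary}
\label{cor:hol}
Assume \textup{(F)}. A $G$-invariant A-brane of any rank has a holomorphic reduction in each of the following cases.
\begin{enumerate}
\item $0$ is a regular value of $\nu$, and the leaves of $\cF_\red$ have finite fundamental groups and are the fibres of a locally trivial fibration.
\item $C = X$, $G$ is connected, and its action extends to a holomorphic $G_\CC$-action which is free and proper on $\nu^{-1}(0)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Condition \eqref{eq:iso} is vacuous. Over a trivializing ball in the base, choose a metric on $E'$ along a section of the fibration. Average it over the finite monodromy of $\nabla^\can$, and extend it by parallel transport along the fibres. A partition of unity on the base glues these metrics to a leafwise parallel one.

(2) Freeness shows that $0$ is a regular value. The leaves of $\cF_\red$ are the fibres of $C^0/G \to C^0/G_\CC$. This is a fibre bundle with contractible fibre $G \backslash G_\CC$, so (1) applies.
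\end{proof}

\section{Applications and counterexamples}
\label{sec:ex}
Subsection \ref{sub:cot} applies our results to cotangent bundles. Subsection \ref{sub:sharp} shows that the remaining hypotheses of Theorem \ref{thm:intro} cannot be omitted.

\subsection{A-branes on the cotangent bundle of a $G$-manifold}
\label{sub:cot}
Let $M$ be a $G$-manifold and $Q \subset M$ be an invariant submanifold with an invariant complex structure. Let $E_Q$ be an equivariant Hermitian holomorphic vector bundle over $Q$. By \cite[Subsections 7.1 and 7.2]{LXY}, these data give a $G$-invariant A-brane $\cB_{Q, E_Q}$ on $T^*M$ with support $T^*M \vert_Q$. Its bundle is the pullback of $E_Q$. Its connection is the pulled back Chern connection plus $\sqrt{-1} \operatorname{Re} \Theta_\can$, where $\Theta_\can$ is the holomorphic Liouville form of $T^*Q$.

As shown there, $\Omega$ is pulled back from a twisted holomorphic symplectic structure on $T^*Q$, for which $T^*Q \to Q$ is a holomorphic Lagrangian fibration. This fibration is equivariant, so it defines an invariant polarization. Theorem \ref{thm:main} gives the following.

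\begin{corollary}
For every compact Lie group $G$ and every stratum $\Sigma$ of $T^*M \sslash G$, the smooth locus of $C_\red \cap \Sigma$ is coisotropic. If $E_Q$ is a line bundle, then $\cB_{Q, E_Q}$ reduces to an A-brane supported on this whole locus.
\end{corollary}

In particular, let $Q = M$ be compact K\"ahler and $E_Q$ be a prequantum line bundle. In \cite[Subsection 7.4]{LXY}, this brane is reduced over the stable locus of $M$ only, assuming that $G$ acts freely on the zero level in $M$. The corollary needs neither restriction.

The next two examples concern higher rank, again with $Q = M$.

\begin{example}
Let $\mathbb{S}^1$ act on $M = \CC^n \setminus 0$ by scalars. Give $M \times \CC^2$ the trivial action on $\CC^2$ and the metric $\operatorname{diag}(e^{\lvert z \rvert^2}, e^{-\lvert z \rvert^2})$. For the standard generator $a$, we have $m_a = \sqrt{-1} \lvert z \rvert^2 \operatorname{diag}(1, -1)$. So (N2) fails at every point of $\nu^{-1}(0)$. A holomorphic reduction exists by Corollary \ref{cor:hol}(2).
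\end{example}

\begin{example}
Let $G = \RR/\mathbb{Z}$ act on $M = \CC/(\mathbb{Z} + \sqrt{-1} \mathbb{Z})$ by real translations. Take a flat bundle over the circle $M/G$ with monodromy $A \in \operatorname{SL}_r(\CC)$, and any Hermitian metric on it which is flat on the determinant. Its pullback to $M$ is an equivariant Hermitian holomorphic bundle.

Here $0$ is a regular value of $\nu$, $C^0 = M$, and $C_\red = M/G$ is Lagrangian. The pulled back flat connection agrees with both $\cL_a$ and $\overline{\partial}$, so it equals $\nabla^\can$. A holomorphic reduction thus exists if and only if $A$ is conjugate to a unitary matrix.
\end{example}

\subsection{Sharpness of the hypotheses}
\label{sub:sharp}
Let $G$ be connected, and let $\widetilde{G} \to G$ be a connected covering group with kernel $\Gamma$. Suppose that $\widetilde{G}$ acts holomorphically on a complex manifold $Y$, preserving a holomorphic $1$-form $\Theta$ such that $\Omega_Y = -d\Theta$ is symplectic. Then $f_a = \Theta(\chi(a))$ defines a moment map. Let $V$ be an equivariant Hermitian holomorphic bundle over $Y$, with Chern connection $\nabla^V$. Assume that $\det V$ is trivial as an equivariant Hermitian holomorphic line bundle. Using left translations and the diagonal action, put
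\begin{equation*}
X = (T^*\widetilde{G} \times Y)/\Gamma, \qquad \omega = \omega_\can + \operatorname{Im} \Omega_Y, \qquad C = (\widetilde{G} \times Y)/\Gamma.
\end{equation*}
The group $G$ acts freely on $X$. We take as $\mu$ the sum of the cotangent moment map and $\operatorname{Im} f$.

The pullback of $(V, \nabla^V + \sqrt{-1} \operatorname{Re} \Theta)$ makes $C$ a $G$-invariant A-brane, whose form $\Omega$ and moment trace $\nu$ are induced by $\Omega_Y$ and $f$. The submanifold $T_e^*\widetilde{G} \times Y$ meets every orbit once, and $\omega_\can$ vanishes on $T_e^*\widetilde{G}$. Therefore
\begin{equation*}
X \sslash G = (Y, \operatorname{Im} \Omega_Y) \quad \text{and} \quad C_\red = f^{-1}(0).
\end{equation*}
If (N2) holds, the reduced bundle is the restriction of $(V, \nabla^V + \sqrt{-1} \operatorname{Re} \Theta)$ to $f^{-1}(0)$.

\begin{example}
\label{ex:torus}
Let $G = \RR^2/\mathbb{Z}^2$, $\widetilde{G} = \RR^2$ and $Y = \CC^4$, with
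\begin{align*}
\Theta &= w_1 dz_1 + \tfrac{1}{2}(w_2 dz_2 - z_2 dw_2),\\
(s, t) \cdot (z_1, z_2, w_1, w_2) &= (z_1 - s - \sqrt{-1} t, \ z_2 - 2t w_2, \ w_1, \ w_2).
\end{align*}
Then $f = (w_1, \sqrt{-1} w_1 + w_2^2)$, and $C_\red = \{ w_1 = w_2 = 0 \}$ is Lagrangian. Cleanness fails at every point of $\nu^{-1}(0)$, so \cite[Theorem 1.2]{LXY} does not apply even locally. If $V$ is the trivial line bundle, the reduction is an A-brane, in accordance with Theorem \ref{thm:main}.

Now use the invariant function $\varphi = \lvert z_2 - 2 w_2 \operatorname{Im} z_1 \rvert^2$ to give $V = Y \times \CC^2$ the metric $\operatorname{diag}(e^\varphi, e^{-\varphi})$, with the trivial action on $\CC^2$. Then $m_a = -(v_a \varphi) \operatorname{diag}(1, -1)$. On $f^{-1}(0)$, each $v_a$ is a multiple of $\partial/\partial z_1$ and $\varphi = \lvert z_2 \rvert^2$. So (N2) holds. However,
\begin{equation*}
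F_0^{\nabla_\red} = (d\overline{z}_2 \wedge dz_2) \operatorname{diag}(1, -1) \neq 0,
\end{equation*}
whereas an A-brane with Lagrangian support is flat. Thus (N2) cannot replace domination in Theorem \ref{thm:main}(3).
\end{example}

The last example is induced from the classical action of $\operatorname{SL}_2(\CC)$ on $\CC^2$, whose moment map vanishes only at the origin.

\begin{example}
\label{ex:nonab}
Let $G$ be non-abelian. Choose a finite cover $\widetilde{G}$ which is the product of a torus and a simply connected group, and a subgroup $K \cong \operatorname{SU}(2)^k$ of $\widetilde{G}$ with $k \geq 1$. A root subgroup always provides one with $k = 1$.

Let $K_\CC$ act on $W = (\CC^2)^k$ in the standard way, preserving $\frac{1}{2} \sum_j (w_j dz_j - z_j dw_j)$. The components of its moment map $f_W$ have the same span as the functions $z_j^2$, $z_j w_j$, $w_j^2$. Hence $f_W^{-1}(0) = \{0\}$.

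Let $Y$ be the holomorphic symplectic reduction at $0$ of $T^*\widetilde{G}_\CC \times W$ by the free and proper action of $K_\CC$, which acts on $\widetilde{G}_\CC$ by right translations. The sum of the Liouville forms descends to a form $\Theta$ on $Y$, and $\widetilde{G}$ acts by left translations. The resulting moment map $f$ vanishes exactly where the covector in $T^*\widetilde{G}_\CC$ is zero. At such a point, the moment map equation for $K_\CC$ forces $f_W = 0$. So
\begin{equation*}
f^{-1}(0) = \widetilde{G}_\CC/K_\CC.
\end{equation*}
This is an isotropic submanifold of complex dimension $\dim G - 3k$, while $\dim_\CC Y = 2 \dim G - 4k$. Taking $V$ trivial of rank $1$, we obtain a brane for which $C_\red$ is smooth and $\delta(C_\red) = k$. If $[\fg, \fg] \cong \mathfrak{su}(2)^k$, this attains the bound in Theorem \ref{thm:main}(1).
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
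If $G$ is a torus, apply Theorem \ref{thm:main}(2)(a) and (3). Otherwise, Example \ref{ex:nonab} gives a rank-$1$ brane for which $C_\red$ is smooth but not coisotropic.
\end{proof}

\appendix
\section{Linear algebra of the defect}
\label{app}
Let $(V, \Omega)$ be a complex symplectic vector space and $P \subset V$ be a complex subspace. Recall that $\delta(P) = \frac{1}{2} \rank_\CC (\Omega \vert_{P^\perp})$.

\begin{proposition}
\label{prop:lin}
The defect has the following properties.
\begin{enumerate}
\item $\delta(P)$ is an integer, and $\delta(P) = 0$ if and only if $P^\perp \subset P$.
\item For each $k$, the condition $\delta \leq k$ is closed in every Grassmannian of $V$.
\item For $v \in V$, we have $\delta(P \cap v^\perp) \leq \delta(P) + 1$. If $\delta(P) = 0$ and $v \in P$, then $\delta(P \cap v^\perp) = 0$.
\item $P^\perp$ is also the orthogonal complement of $P$ for $\operatorname{Im} \Omega$, and $\operatorname{Im} \Omega$ has real rank $4\delta(P)$ on it.
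\end{enumerate}
\end{proposition}
\begin{proof}
A skew form has even rank, and $P^\perp$ is isotropic exactly when $P^\perp \subset P$. This gives (1). Lower semicontinuity of the rank gives (2).

For (3), note that $(P \cap v^\perp)^\perp = P^\perp + \CC v$. Adding one vector raises the rank by at most $2$. If $P^\perp$ is isotropic and $v \in P$, then the sum is isotropic.

Finally, a complex linear functional on a complex subspace vanishes if and only if its imaginary part does. So $\Omega$ and $\operatorname{Im} \Omega$ give the same complement of $P$ and have the same kernel on $P^\perp$. This gives (4).
\end{proof}

\begin{proposition}
\label{prop:inv}
Let a compact group $H$ act linearly on a real or complex symplectic vector space $V$, preserving the form, and let $W$ be an invariant subspace. Then $V^H$ is symplectic, and the orthogonal complement of $W^H$ in $V^H$ is $(W^\perp)^H$.
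\end{proposition}
\begin{proof}
A vector in $V^H$ has the same pairing with $w \in W$ as with the average of $w$ over $H$. This proves the second statement. Taking $W = V$ gives the first.
\end{proof}

\end{document}
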